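# Wild Mori fibre spaces in large characteristic

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

**0.1** I work over an algebraically closed field $k$ of characteristic $p>0$. A *Mori fibre space* of relative dimension $n\ge1$ is a morphism $f\colon X\to B$ of normal projective varieties such that $X$ is $\mathbb Q$-factorial and terminal, $f_*\mathcal O_X=\mathcal O_B$, $\rho(X/B)=1$, $-K_X$ is $f$-ample and $\dim X-\dim B=n$. I call it *wild* if its general fibre is not normal.

[Reid, §4] describes the nonnormal del Pezzo surfaces that exist only in characteristic $p$. Their structure sheaf is specified by a derivation, and they can have large $H^1(\mathcal O)$. This leads to a question: how large can $p$ be, compared with $n$, if varieties of this kind are to occur as general fibres of a Mori fibre space?

**0.2** Up to now the evidence has pointed to a linear answer.

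- For $n=1$, wild conic bundles exist only if $p=2$.
- For $n=2$, wildness forces $p\le3$ [Patakfalvi–Waldron], and it does not occur on 3-folds [Fanelli–Schröer].
- For any $n$, [Patakfalvi–Waldron, Theorem 1.4] proves that $p\le n+1$ if the normalisation of the reduced general fibre is smooth.
- [Ji–Waldron] proves that if $p>2n+1$, any geometric nonreducedness of the generic fibre comes from the base of some fibration.

The standard example is the family of hypersurfaces $\sum t_ix_i^p=0$ in $\mathbb P^{n+1}$, which is Fano exactly when $p\le n+1$. This inequality holds for all the wild Mori fibre spaces that I know of in the literature, including the irregular del Pezzo fibrations of [Maddock] and [Tanaka].

I show that no linear bound holds, even if $X$ is Gorenstein.

**0.3 Main theorem.** *There exist Mori fibre spaces $f\colon X\to B$ of relative dimension $n$ of the following three kinds. In each case $f$ is flat, all its closed fibres are isomorphic to one scheme $F$, and $X$ has only cyclic quotient singularities of order prime to $p$.*

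(I) *Let $n\ge4$ and $n+1<p\le\binom{n+2}2$. Then $B$ is an elliptic curve, and $F$ is integral but not normal. The normalisation of $F$ is $\mathbb P(1,2,\dots,n+1)$, and $F$ has cusps $y^2=x^p$ along a divisor.*

(II) *Let $n\ge4$ and $n+1<p\le\binom{n+1}2+1$. Then $B$ is an Abelian surface, $F$ is everywhere nonreduced, and $H^1(F,\mathcal O_F)\ne0$.*

(III) *Let $p$ be any sufficiently large prime. Then $X$ is Gorenstein, $n\le(2+o(1))\,p/\log p$, $F$ is everywhere nonreduced, and $H^1(F,\mathcal O_F)\ne0$.*

For example, there is a wild Mori fibre space of relative dimension $4$ in characteristic $13$. For every $p\ge11$ there is one over a curve with $n<\sqrt{2p}$.

**0.4** In the examples, $X$ is the quotient of (Abelian variety) $\times$ (weighted projective space) by a vector field of degree $1$ without zeros. Taking this quotient subtracts $p-1$ from the index. On $\mathbb P(1,2,\dots,n+1)$ the index is $\binom{n+2}2$, and the vector field is differentiation along a polynomial of degree $n+1$. The consecutive weights are what keep the field nonzero at the orbifold points.

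The ingredients have the following sources. Quotients by vector fields with a component along the base are used to make irregular del Pezzo surfaces in [Maddock] and [Tanaka], following the twisted forms of [Schröer]. The quadratic threshold is that of [Yasuda] for linear quotients by $\mathbb Z/p$.

The closest work is [Posva–Rösler–Yasuda] on linear quotients by $\alpha_p$. If the elliptic curves below are replaced by affine lines, the cone over $X$ is one of their quotient singularities, and $X$ is the exceptional divisor of a weighted blowup of it. What I add is that this divisor, fibred over the fixed locus, is a terminal Mori fibre space with wild fibres.

**0.5** The theorem gives lower bounds only. I do not prove that $p$ is bounded in terms of $n$ for wild Mori fibre spaces, and I have no example with $X$ smooth and $p>n+1$. The construction itself cannot go beyond order $n^2$ (see 4.2).

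**0.6 Question.** *Does every wild Mori fibre space satisfy $p\le\binom{n+2}2$? Is $p\le n+1$ when $X$ is smooth?*

### Contents

§1. The derivation and its invariants

§2. The total space $X$

§3. The fibres

§4. Proof of Theorem 0.3

References

## §1. The derivation and its invariants

**1.1 Notation.** A *type* is a sequence of integers $(\ell_1,\dots,\ell_r)$ with $1\le\ell_i\le p-1$. Set
$$n+1=\sum\ell_i,\qquad \sigma=\sum\binom{\ell_i+1}2 .$$
In §§1–3, I fix a type with $n\ge4$, and assume that $p$ is odd.

Let $E$ be a supersingular elliptic curve; these exist in every characteristic. The Cartier operator kills the invariant differential of $E$, so this differential is locally of the form $du$. The function $u$ is an étale coordinate, and I can subtract a constant to make it vanish at any given point. The vector field $d/du$ is globally defined.

Let $A=E^r$, with local coordinates $u_1,\dots,u_r$ of this kind. Let $A\to B$ be the relative Frobenius morphism, so that $\mathcal O_B=\mathcal O_A^p$. Consider the graded algebra
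$$\mathcal S=\mathcal O_A[x_{ij}\mid 1\le i\le r,\ 1\le j\le\ell_i],\qquad\deg x_{ij}=j,$$
and its derivation of degree $1$
$$\partial=\sum_i x_{i1}\frac{\partial}{\partial u_i}+\sum_i\sum_{j<\ell_i}x_{i,j+1}\frac{\partial}{\partial x_{ij}} .$$
Writing $x_{i0}=u_i$, its effect on each of the $r$ *chains* of variables is
$$x_{i0}\mapsto x_{i1}\mapsto\dots\mapsto x_{i\ell_i}\mapsto0 .$$

Set $\mathcal R=\ker\partial$. Since $\mathcal S^p\subset\mathcal R\subset\mathcal S$, this is a finitely generated graded $\mathcal O_B$-algebra, and it is normal. Define
$$Y=\operatorname{Proj}\mathcal S=A\times\mathbb P,\qquad X=\operatorname{Proj}\mathcal R ,$$
where $\mathbb P$ is the weighted projective space with coordinates $x_{ij}$. There are a finite homeomorphism $\pi\colon Y\to X$ and a projective morphism $f\colon X\to B$. I write $\widetilde Y\to\widetilde X$ for the corresponding cones with the zero sections removed.

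**1.2 Lemma.** (a) $\partial^p=0$.

(b) *The fields $\partial$ and $\varepsilon=\sum jx_{ij}\,\partial/\partial x_{ij}$ are linearly independent at every point $P\in\widetilde Y$.*

(c) *On a $\mathbb G_m$-invariant affine neighbourhood of $P$ there is a homogeneous function $\tau$ of degree $-1$ with $\partial\tau=1$ and $\tau(P)=0$.*

*Proof.* (a) $\partial^p$ is a derivation. It kills all the $u_i$ and $x_{ij}$, because $\ell_i+1\le p$.

(b) Choose $i$ so that $x_{ij}(P)\ne0$ for some $j\ge1$, and take the least such $j$. Set $g=x_{i,j-1}$, arranging that $u_i(P)=0$ if $j=1$. At $P$ we have
$$g=0,\qquad\partial g\ne0,\qquad\varepsilon g=0,\qquad\varepsilon x_{ij}=jx_{ij}\ne0,$$
where the last inequality uses $j<p$. This gives the independence.

(c) The function $h=\partial^{p-1}(g^{p-1})$ is homogeneous, and is killed by $\partial$ by (a). It is congruent to $(p-1)!\,(\partial g)^{p-1}$ modulo $g$, so $h(P)\ne0$. Take $\tau=\partial^{p-2}(g^{p-1})/h$. This is divisible by $g$, so it vanishes at $P$. Q.E.D.

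**1.3 Taylor expansion.** Suppose that a ring $\Lambda$ of characteristic $p$ has a derivation $\partial$ with $\partial^p=0$ and an element $\tau$ with $\partial\tau=1$. Then
$$\Lambda=\bigoplus_{a=0}^{p-1}(\ker\partial)\,\tau^a,\qquad \partial=\frac d{d\tau}.\tag{$*$}$$
For if $\partial^{a+1}g=0$ with $a<p$, then $g-\tau^a\partial^ag/a!$ is killed by $\partial^a$, and the expansion exists by induction. Uniqueness follows on applying $\partial^a$ to a relation of degree $a$ in $\tau$. In particular, $\operatorname{im}\partial=\ker\partial^{p-1}$.

**1.4 Proposition.** *$\widetilde X$ is smooth. Let $P\in\widetilde Y$ have image $Q\in\widetilde X$, and set*
$$m=\gcd\{j\ge1\mid x_{ij}(P)\ne0\text{ for some }i\}.$$
*Then $\mu_m$ is the scheme-theoretic stabiliser in $\mathbb G_m$ of both $P$ and $Q$. There are $\mu_m$-eigenfunctions $y_1,\dots,y_{n+r}$ such that $(\tau,y)$ are local coordinates at $P$ and $(\tau^p,y)$ are local coordinates at $Q$.*

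*Proof.* By $(*)$, locally $\mathcal O_{\widetilde Y}=\mathcal O_{\widetilde X}[\tau]/(\tau^p-T)$, where $T\in\mathfrak m_Q$. This is faithfully flat over $\mathcal O_{\widetilde X}$, so $\widetilde X$ is regular. Moreover
$$\mathfrak m_P/\mathfrak m_P^2=k\tau\oplus\mathfrak m_Q/(\mathfrak m_Q^2,T).$$
Comparing dimensions shows that $T\notin\mathfrak m_Q^2$.

The stabiliser of $P$ is clearly $\mu_m$. Since $m<p$, I can complete $T$ to a coordinate system $(T,y)$ at $Q$ consisting of eigenfunctions. Then $(\tau,y)$ is a coordinate system at $P$.

The map $\widetilde Y\to\widetilde X$ is equivariant and bijective, so the stabilisers of $P$ and $Q$ have the same $k$-points. The tangent vectors at $P$ that kill all the $y_a$ are the multiples of $\partial$. So by 1.2(b), some $\varepsilon y_a$ is nonzero at $P$. Thus the Euler field is nonzero at $Q$, and the stabiliser of $Q$ is reduced. Q.E.D.

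## §2. The total space $X$

**2.1 Theorem.** (a) *$X$ has terminal cyclic quotient singularities, of orders $m\le\max\ell_i$.*

(b) *$X$ is Gorenstein if $\sigma+1-p$ is divisible by every integer from $1$ to $\max\ell_i$.*

(c) *$\pi^*K_X\sim-(\sigma+1-p)H$, where $H$ is the class of $\mathcal O_{\mathbb P}(1)$.*

(d) *If $\sigma\ge p$, then $f\colon X\to B$ is a flat Mori fibre space of relative dimension $n$.*

**2.2 Proof of (a) and (b).** Keep the notation of 1.4. The degrees of the homogeneous functions not vanishing at $Q$ have greatest common divisor $m$. So on an invariant affine neighbourhood of $Q$ there is a homogeneous unit $h$ of degree $m$ with $h(Q)=1$. The hypersurface $Z:(h=1)$ is smooth, because $\varepsilon h=mh$. The corresponding open set of $X$ is $Z/\mu_m$. Since $p\nmid m$, the action is étale locally linear at $Q$.

Suppose that $m>1$. By 1.4, the weights of $\mu_m$ on the cotangent space of $Z$ at $Q$ are as follows, ignoring zeros:
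$$\text{one weight $j$ for each $x_{ij}$, except that one weight $\equiv-1$ is replaced by $-p$.}\tag{$**$}$$

I apply the Reid–Tai criterion [YPG, 4.11]: the singularity $\frac1m(w_1,\dots,w_d)$ is terminal if $\sum_s\{cw_s/m\}>1$ for $c=1,\dots,m-1$. Here braces denote fractional parts. This is a statement of toric geometry, and holds in any characteristic.

Write $c/m=a/e$ in lowest terms, so that $2\le e\le m<p$. At most $\ell_i/e$ of the weights in the $i$th chain are divisible by $e$. Neither $-1$ nor $-p$ is divisible by $e$. Hence at least $5(1-1/e)$ of the weights $(**)$ are nonzero modulo $e$. Also, some chain has length at least $e$, so the weights $1,\dots,e-2$ all occur in $(**)$. There are four cases.

- If $e=2$, there are at least $3$ nonzero terms, and the sum is at least $3/2$.
- If $e=3$, there are at least $4$, and the sum is at least $4/3$.
- If $e=4$, there are at least $4$, one of which is $1/2$. The sum is at least $5/4$.
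- If $e\ge5$, the weights $1,\dots,e-2$ alone contribute $(e-1)/2-\{-a/e\}>1$.

This proves (a). It also shows that the points with nontrivial stabiliser have codimension at least $3$, in $X$ and in $Y$.

Quotient singularities of order prime to $p$ are Cohen–Macaulay. The weights $(**)$ add up to $\sigma+1-p$ modulo $m$. If this is zero, a volume form on $Z$ is invariant and generates $\omega_X$. This proves (b). Q.E.D.

**2.3 Proof of (c).** I can restrict to the open sets $Y^0\to X^0$ where the stabilisers are trivial. There $\mathcal O_X(1)$ is invertible and pulls back to $\mathcal O_Y(H)$. Set $L=\mathcal O_X(-1)$.

The functions $\tau$ of 1.2(c) are local sections of $\pi^*L$. Any two differ by an invariant of $\partial$, that is, by a local section of $L$. They therefore embed $Y^0$ in an affine line bundle over $X^0$ modelled on $L$. By $(*)$, the image is the divisor $\tau^p=T$, whose class is $L^{p}$. The relative canonical bundle of the affine line bundle is $L^{-1}$. Adjunction gives
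$$K_Y\sim\pi^*K_X-(p-1)H .$$
Since $K_Y\sim-\sigma H$, this proves (c). Q.E.D.

**2.4 Proof of (d).** The variety $Y$ is $\mathbb Q$-factorial, and $p$th powers of local equations on $Y$ descend to $X$. So $X$ is $\mathbb Q$-factorial.

Every curve in a fibre of $f$ is the image of a curve in some $\{a\}\times\mathbb P$. These curves are all numerically proportional, so $\rho(X/B)=1$. By (c), $-K_X$ is $f$-ample when $\sigma\ge p$.

A local section of $f_*\mathcal O_X$ is a local function $g$ on $A$ with $\partial g=\sum x_{i1}\,\partial g/\partial u_i=0$. This means that $g\in\mathcal O_A^p$, so $f_*\mathcal O_X=\mathcal O_B$.

Finally, $X$ is Cohen–Macaulay, $B$ is smooth, and all the fibres have dimension $n$. Hence $f$ is flat. Q.E.D.

## §3. The fibres

**3.1** Let $F$ be the fibre of $f$ over a closed point $b\in B$. Choose the $u_i$ to vanish at the point of $A$ above $b$. The fibre of $A\to B$ is then the spectrum of
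$$\Lambda=k[u_1,\dots,u_r]/(u_1^p,\dots,u_r^p).$$
The decomposition $(*)$ is $\mathcal O_B$-linear and graded. So I can reduce it modulo $\mathfrak m_b$ and take the part of degree $0$. This gives an exact sequence of sheaves on the topological space of $\mathbb P$:
$$0\to\mathcal O_F\to\mathcal O_{\mathbb P}\otimes\Lambda\xrightarrow{\ \partial\ }\mathcal K\to0,\qquad
\mathcal K=\ker\partial^{p-1}\subset\mathcal O_{\mathbb P}(1)\otimes\Lambda .\tag{1}$$
In particular, $F$ does not depend on $b$.

**3.2 Theorem.** (a) *$F$ is irreducible, of multiplicity $p^{r-1}$, and $\mathbb P$ is the normalisation of $F_{\mathrm{red}}$.*

(b) *Suppose that $r=1$, and write $x_j=x_{1j}$. Then $F$ is integral, and*
$$\mathcal O_F=\{g\in\mathcal O_{\mathbb P}\mid\delta^ag\in\mathcal O_{\mathbb P}\text{ for all }a\},\qquad
\delta=\frac1{x_1}\sum_{j=1}^{n}x_{j+1}\frac\partial{\partial x_j}.$$
*At a general point of the divisor $x_1=0$, the completion of $F$ is the product of the cusp $y^2=x^p$ with a smooth factor.*

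(c) *Suppose that $r\ge2$. Then*
$$h^1(F,\mathcal O_F)\ge\#\{(a,b)\mid a,b\ge1,\ a\ell_1+b\ell_2\le p-1\}.$$

The formula in (b) is a higher dimensional counterpart of the description of wild cusps in [Reid, 4.4].

**3.3 Proof of (a) and (b).** On the open set $x_{11}\ne0$ of $Y$, consider the derivation $\partial'=\partial/x_{11}$ of degree $0$. It satisfies $\partial'u_1=1$. Hochschild's formula
$$(g\partial)^p=g^p\partial^p+(g\partial)^{p-1}(g)\,\partial$$
shows that $\partial'^{\,p}$ is a multiple of $\partial'$. Since $\partial'^{\,p}$ kills $u_1$, it is zero.

Now apply $(*)$ to $\partial'$ acting on $\mathcal O_{\mathbb P}\otimes\Lambda$, with $\tau=u_1$. Because $u_1^p=0$, on this open set it gives
$$\mathcal O_F\cong(\mathcal O_{\mathbb P}\otimes\Lambda)/(u_1)=\mathcal O_{\mathbb P}[u_2,\dots,u_r]/(u_2^p,\dots,u_r^p).$$
Thus the finite morphism $\mathbb P\to F_{\mathrm{red}}$ is birational, and the multiplicity is $p^{r-1}$. This proves (a).

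Let $r=1$, and write $u=u_1$. Then $F$ is Cohen–Macaulay and generically reduced, and so is integral. We have $\partial'=\partial/\partial u+\delta$. The two summands commute, so $\delta^p=0$. It follows that $\sum_{a<p}g_au^a$ is killed by $\partial$ if and only if $g_a=(-\delta)^ag_0/a!$ for all $a$. Together with (1), this gives the formula for $\mathcal O_F$.

Now take a point of $Y$ with $u=x_1=0$, $x_2\ne0$ and trivial stabiliser. As in 2.2, nearby there is a homogeneous unit $h$ of degree $1$ with $\partial h=0$. Set $z=h\tau$. By 1.4 applied on the slice $h=1$,
$$\widehat{\mathcal O}_Y=k[[z,y_1,\dots,y_n]],\qquad\widehat{\mathcal O}_X=k[[z^p,y_1,\dots,y_n]],\qquad\partial/h=\partial/\partial z .$$
At our point,
$$\partial u/\partial z=x_1/h=0,\qquad\partial^2u/\partial z^2=x_2/h^2\ne0 .$$
Since $p$ is odd, the formal Morse lemma with parameters lets me change the coordinate $z$ so that $u=z^2+v(y)$. This does not alter the description of $\widehat{\mathcal O}_X$, which is the subring generated by $p$th powers and the $y_a$. Since $du\ne0$, I can take $v=y_1$.

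The local parameter $u^p$ on $B$ now pulls back to $(z^p)^2+y_1^p$. As $z^p$ and $y_1$ are coordinates on $X$, this is the equation of the stated cusp. Q.E.D.

**3.4 Proof of (c).** The sections of $\mathcal O_{\mathbb P}(1)\otimes\Lambda$ form the module $\bigoplus_i\Lambda x_{i1}$. Identify it with $\Omega^1_\Lambda$ by $x_{i1}=du_i$. The map induced by $\partial$ on global sections is then $d\colon\Lambda\to\Omega^1_\Lambda$. So (1) gives an inclusion
$$H^0(\mathcal K)/d\Lambda\hookrightarrow H^1(F,\mathcal O_F).$$

Introduce a second grading, in which $x_{ij}$ has height $\ell_i-j$ for $0\le j\le\ell_i$. All heights are nonnegative, and $\partial$ lowers height by $1$. For $(a,b)$ as in the statement, the element
$$\theta_{ab}=u_1^au_2^{b-1}x_{21}$$
has height $a\ell_1+b\ell_2-1\le p-2$. It is therefore killed by $\partial^{p-1}$, and lies in $H^0(\mathcal K)$.

Viewing $\theta_{ab}$ as a 1-form, we have
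$$d\theta_{ab}=a\,u_1^{a-1}u_2^{b-1}\,du_1\wedge du_2 .$$
These 2-forms are linearly independent, since $0<a,b<p$. Hence the $\theta_{ab}$ are linearly independent modulo $d\Lambda$. Q.E.D.

## §4. Proof of Theorem 0.3

**4.1** By Theorems 2.1 and 3.2, it remains only to choose types with $\sigma\ge p$.

(I) Take $r=1$ and $\ell_1=n+1$. The conditions $\ell_1\le p-1$ and $\sigma\ge p$ say exactly that $n+1<p\le\binom{n+2}2$. The fibre is described by 3.2(b).

(II) Take the type $(n,1)$, for which $\sigma=\binom{n+1}2+1$. By 3.2(a), $F$ has multiplicity $p$. By 3.2(c),
$$h^1(\mathcal O_F)\ge\sum_{a\ge1}\max(0,\,p-1-an)>0 .$$

(III) Write $L(w)=\operatorname{lcm}(1,\dots,w)$. Let $w$ be the largest integer with $L(w)\le p/(\log p)^2$. The prime number theorem in the form $\log L(w)\sim w$ gives $w\sim\log p$. Divide with remainder:
$$p-1=q\binom{w+1}2+s,\qquad0\le s<\binom{w+1}2 .$$
Take the type with $s+L(w)$ chains of length $1$ followed by $q$ chains of length $w$. Then
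$$\sigma+1-p=L(w).$$
This is positive and divisible by $1,\dots,w$. By 2.1, $f$ is a Mori fibre space and $X$ is Gorenstein. Its relative dimension satisfies
$$n+1=qw+s+L(w)\le\frac{2p}{w+1}+\binom{w+1}2+\frac p{(\log p)^2}=(2+o(1))\frac p{\log p}.$$
For large $p$ we have $n\ge4$ and $\ell_1=\ell_2=1$. So by 3.2, $F$ is everywhere nonreduced and $h^1(\mathcal O_F)\ge\binom{p-1}2$. Q.E.D.

In (III), $F$ is a connected Gorenstein scheme with $\omega_F^{-1}$ ample. Apart from its dimension, it thus satisfies the definition of del Pezzo surface in [Reid, 0.1].

In (II) and (III), $h^1(\mathcal O)$ is constant on the closed fibres of the flat morphism $f$, so it has the same value on the generic fibre. The generic fibre is therefore a terminal Fano variety over $k(B)$ that is irregular and geometrically nonreduced.

**4.2 The limit of the method.** One might hope to increase $\sigma$ by using other weights and another vector field. This can gain at most a constant factor.

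**Proposition.** *Give $x_0,\dots,x_n$ weights $1\le a_0\le\dots\le a_n$. Suppose that $\mathcal O_A[x_0,\dots,x_n]$ has a derivation $\partial$ of degree $1$ with no zeros outside $x=0$. Then $a_n\le2n+1$, and so $\sum a_i\le(n+1)(2n+1)$.*

*Proof.* Let $x$ be a variable of weight $a>1$, and consider a point at which $x$ is the only nonzero variable. The $\partial u_i$ have degree $1$, so they vanish there. Hence some $\partial x_j$ contains a monomial $x^c$, and then $a_j=ca-1$.

If $2a-1>a_n$, this forces $c=1$, so that $a-1$ is also a weight. Descending from $a_n$, every integer from $\lceil a_n/2\rceil$ to $a_n$ is a weight. There are $\lfloor a_n/2\rfloor+1$ such integers and only $n+1$ variables. Q.E.D.

## References

[Fanelli–Schröer] A. Fanelli and S. Schröer, Del Pezzo surfaces and Mori fiber spaces in positive characteristic, Trans. Amer. Math. Soc. **373** (2020); arXiv:1802.08436

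[Ji–Waldron] L. Ji and J. Waldron, Structure of geometrically non-reduced varieties, Trans. Amer. Math. Soc. **374** (2021)

[Maddock] Z. Maddock, Regular del Pezzo surfaces with irregularity, J. Algebraic Geom. **25** (2016); arXiv:1304.5555

[Patakfalvi–Waldron] Zs. Patakfalvi and J. Waldron, Singularities of general fibers and the LMMP, Amer. J. Math. **144** (2022); arXiv:1708.04268

[Posva–Rösler–Yasuda] Q. Posva, L. Rösler and T. Yasuda, On linear $\alpha_p$-quotients, arXiv:2603.07152

[Reid] M. Reid, Nonnormal del Pezzo surfaces, Publ. RIMS Kyoto Univ. **30** (1994), 695–727

[YPG] M. Reid, Young person's guide to canonical singularities, in Algebraic Geometry, Bowdoin 1985, Proc. Symposia in Pure Math. **46**:1, 345–414, A.M.S., 1987

[Schröer] S. Schröer, Weak del Pezzo surfaces with irregularity, Tohoku Math. J. **59** (2007); arXiv:math/0512153

[Tanaka] H. Tanaka, Unboundedness of regular del Pezzo surfaces over imperfect fields, arXiv:2611.24087

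[Yasuda] T. Yasuda, Discrepancies of $p$-cyclic quotient varieties, J. Math. Sci. Univ. Tokyo **26** (2019), 1–14
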